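\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Maximal systoles of hyperelliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest systole of a hyperelliptic hyperbolic surface
in genus~$3$ and in genus~$11$.  In each case the maximum is attained
by a single surface, modelled on the square antiprism and on the snub
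cube, respectively.  Bavard's bound of 1992 is sharp in genus~$2$
and~$5$.  We improve it in every other genus, and we show that its
limit $5.1067\ldots$ is not the optimal genus-independent constant.
The method is to cut the quotient by the hyperelliptic involution into
elementary pieces, and to compare the area of each piece with its
angles at the branch points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The systole $\sys(X)$ of a closed hyperbolic surface~$X$ is the length
of its shortest closed geodesic.  Finding the surfaces with the largest
systole is a hyperbolic counterpart of the lattice packing problem; see
the survey~\cite{SS}.  The maximum is known only in genus~$2$, where it
is attained by the Bolza surface (Jenni~\cite{Je}; see also
Schmutz~\cite{Sc}).

The systole can be as large as a multiple of $\log g$ in genus~$g$, as
shown by Buser and Sarnak~\cite{BS}.  On hyperelliptic surfaces, by
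contrast, it is bounded.  For $0<\alpha<\pi/3$, let $d(\alpha)$ be the
side of the equilateral hyperbolic triangle with angle~$\alpha$.  This
is the decreasing function given by
\begin{equation}\label{eq:d}
\cosh\frac{d(\alpha)}{2}=\frac{1}{2\sin(\alpha/2)}.
\end{equation}

\begin{theorem}[Bavard \cite{Ba}]
Every hyperelliptic hyperbolic surface~$X$ of genus~$g\geq2$ satisfies
\begin{equation}\label{eq:bavard}
\sys(X)\leq 2d\left(\frac{\pi(g+1)}{6g}\right)
<2d\left(\frac{\pi}{6}\right)=5.1067\ldots
\end{equation}
The first inequality is sharp for $g=2$ and $g=5$.
\end{theorem}

The two extremal surfaces are modelled on the octahedron and the
icosahedron.  To our knowledge, the hyperelliptic maximum has not been
determined in any other genus, and it has remained open whether the
constant $5.1067\ldots$ is optimal.  This article settles the problem
in the first unknown genus, $g=3$, as well as in genus~$11$, and
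answers the question about the constant.

\begin{theorem}\label{thm:main}
Let $X$ be a hyperelliptic hyperbolic surface of genus~$g$.
\begin{enumerate}
\item
If $g=3$, then $\cosh(\sys(X)/2)$ is at most the real root
of~$2t^3-5t^2-4t-1$, so that
\[
\sys(X)\leq 3.647\ldots
\]
\item
If $g=11$, then $\cosh(\sys(X)/2)$ is at most the largest root
of~$t^3-5t^2-t+1$, so that
\[
\sys(X)\leq 4.647\ldots
\]
\end{enumerate}
In each case, equality holds for exactly one surface up to isometry.
Its quotient by the hyperelliptic involution is tiled by regular
triangles and quadrilaterals, in the pattern of the square antiprism
if~$g=3$, and of the snub cube if~$g=11$.
\end{theorem}

Here isometries may reverse orientation.  The values given
by~\eqref{eq:bavard} in these two genera are $3.710\ldots$ and
$4.703\ldots$, respectively.  The value $3.647\ldots$ already occurs in
the work of Gao and Wang~\cite{GW}, as the maximum over a family of
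surfaces with a large abelian symmetry group.

\begin{theorem}\label{thm:gap}
The supremum of the systole over all hyperelliptic hyperbolic surfaces,
of all genera, is strictly less than $2d(\pi/6)$.  More precisely, each
such surface satisfies
\[
\sys(X)<2d\left(\frac{\pi}{6}+10^{-6}\right).
\]
\end{theorem}

The number $10^{-6}$ has not been optimized.  The exact supremum is not
determined here, nor is the maximum in the remaining genera.

Both theorems come from estimates which also yield an inequality in
every genus.  To state it, let $\beta=\beta(\alpha)$ be the angle of
the regular quadrilateral of side~$d(\alpha)$.  We will see that
$\alpha<\beta<3\alpha/2$.

\begin{definition}\label{def:tau}
Let $\tau_\alpha$ be the $\alpha$-periodic function which is affine on
$[0,\beta-\alpha]$ and on $[\beta-\alpha,\alpha]$, with
\[
\tau_\alpha(0)=\tau_\alpha(\alpha)=0,\qquad
\tau_\alpha(\beta-\alpha)=\tfrac32\alpha-\beta.
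\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $0<\alpha<\pi/3$.  If a hyperelliptic hyperbolic surface of
genus~$g$ has systole at least $2d(\alpha)$, then
\begin{equation}\label{eq:general}
\frac{6g}{g+1}\,\alpha\;\geq\;\pi+\tau_\alpha(\pi).
\end{equation}
\end{theorem}

Discarding the nonnegative term $\tau_\alpha(\pi)$
recovers~\eqref{eq:bavard}.  At $\alpha=\pi(g+1)/(6g)$, this term
vanishes only if $6g/(g+1)$ is an integer.  Since it depends
continuously on~$\alpha$, we obtain the following.

\begin{corollary}
Inequality~\eqref{eq:general} gives a strictly smaller upper bound
than~\eqref{eq:bavard} in every genus $g\neq2,5$.
\end{corollary}

For instance, in genus~$4$ inequality~\eqref{eq:general} fails at
$\alpha=37.68^\circ$.  This lowers the bound from $4.042$ to $4.018$.

The first step of our proofs is Bavard's: a large systole keeps the
Weierstrass points far apart, which leads to a packing problem on the
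quotient sphere.  Inequality~\eqref{eq:bavard} corresponds to the
triangle bound of Fejes T\'oth and B\"or\"oczky~\cite{FT,Bo}.  The idea
of going beyond the triangle bound by charging each angle for its
deviation from~$\alpha$ is due to Robinson~\cite{Ro}, who used it for
points on the round sphere.  There the antiprism and the snub cube are
the optimal configurations of $8$ and $24$ points~\cite{SW,Ro}.  We
combine this idea with the classical device of truncating Voronoi
cells, so that the required hyperbolic estimates follow from convexity.
For Theorem~\ref{thm:gap}, we localize these estimates near the defects
of the Delaunay triangulation by means of exponential weights.

Other work on the subject includes Casamayou-Boucau~\cite{Ca} on local
maxima of the systole, Fortier Bourque and Petri~\cite{FP} on upper
bounds without symmetry, and Buser, Makover and Muetzel~\cite{BMM} on
short homology bases of hyperelliptic surfaces.

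Section~\ref{sec:review} collects the necessary background.  In
Section~\ref{sec:pieces} we cut the quotient sphere into pieces, and in
Section~\ref{sec:improve} we estimate them and prove
Theorem~\ref{thm:general}.  Theorem~\ref{thm:main} is proved in
Section~\ref{sec:sharp}, and Theorem~\ref{thm:gap} in
Section~\ref{sec:large}.

\section{Review of hyperellipticity and trigonometry}\label{sec:review}

Let $X$ be a hyperelliptic hyperbolic surface of genus~$g\geq2$.  Its
hyperelliptic involution~$J$ is an isometry with $n=2g+2$ fixed points,
the Weierstrass points.  The quotient $S=X/J$ is a hyperbolic sphere
with $n$ cone points of angle~$\pi$, and its area is $\pi(n-4)$.  The
surface~$X$ is recovered from~$S$ as the unique double cover branched
at the cone points.

Let $P\subset\HH$ be the preimage of the Weierstrass points in the
universal cover of~$X$.  The lifts of the identity and of~$J$ form a
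cocompact group~$\Gamma$, with $S=\HH/\Gamma$.  The nontrivial elements
of~$\Gamma$ which have a fixed point are the half-turns about the
points of~$P$.

\begin{lemma}\label{lem:sep}
Distinct points of~$P$ are at distance at least $\sys(X)/2$.
\end{lemma}

\begin{proof}
The half-turns about $p,p'\in P$ are lifts of~$J$.  Their product is
therefore a deck transformation of~$X$, and its translation length is
$2\dist(p,p')$.
\end{proof}

Recall that the \emph{Voronoi cell} $V_p$ of $p\in P$ is the compact
convex polygon consisting of the points at least as close to~$p$ as to
any other point of~$P$.  Each vertex of~$V_p$ is the center of a circle
which passes through at least three points of~$P$ and encloses none.
The convex hull of the points of~$P$ on such a circle is a
\emph{Delaunay cell}.  The Delaunay cells tile~$\HH$.  Neither the
circumcenter of a cell nor the midpoint of an edge belongs to~$P$.
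Hence $\Gamma$ acts freely on the cells and on the edges, and we obtain
a cell decomposition of~$S$ whose vertices are the cone points.

Next we recall some trigonometry; see~\cite[Chapter~2]{Bu}.  A right
triangle with hypotenuse~$r$ and acute angles $\psi,\varphi$ satisfies
$\cosh r=\cot\psi\cot\varphi$.  Thus
\begin{equation}\label{eq:right}
\psi=\arccot(\cosh r\tan\varphi),
\end{equation}
and its area is $\arctan(\cosh r\tan\psi)-\psi$.  We will repeatedly
use the following fact.

\begin{lemma}\label{lem:convex}
For $C>1$, the function $\arctan(C\tan x)$ is strictly concave on
$[0,\pi/2)$.  Equivalently, $\arccot(C\tan x)$ is strictly convex.
\end{lemma}

\begin{proof}
The derivative $C/(\cos^2x+C^2\sin^2x)$ is strictly decreasing.
\end{proof}

Fix $\alpha\in(0,\pi/3)$ and write $d=d(\alpha)$.  A regular
quadrilateral will be called a \emph{square}.  The angle~$\beta$ and
the circumradius~$R$ of the square of side~$d$ satisfy
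\begin{equation}\label{eq:square}
\cos\beta=2\cos\alpha-1,\qquad
\cosh R=\cot\frac\beta2,\qquad
\sinh R=\sqrt2\,\sinh\frac d2.
\end{equation}

\begin{lemma}\label{lem:trig}
The ratio $\beta/\alpha$ increases from $\sqrt2$ to $3/2$ as $\alpha$
increases from~$0$ to~$\pi/3$.  Moreover,
\begin{equation}\label{eq:trig}
\cosh R\,\tan(\beta-\alpha)>\frac1{\sqrt3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $T=\tan(\beta/2)$ and $\sigma=\tan(\alpha/2)/T$.
By~\eqref{eq:square},
\[
\sigma^2=\frac{\cos\alpha}{1+\cos\alpha}\in\Bigl(\frac13,\frac12\Bigr),
\qquad \sigma^2T^2=1-2\sigma^2,\qquad
\frac{d\beta}{d\alpha}=\frac1\sigma.
\]
Hence $\beta$ is a strictly convex function of~$\alpha$.  It extends
with $\beta(0)=0$, $\beta'(0)=\sqrt2$ and $\beta(\pi/3)=\pi/2$, which
proves the first assertion.  Next,
\[
\tan\frac{\beta-\alpha}{2}=\frac{(1-\sigma)T}{1+\sigma T^2}
=\frac{\sigma T}{1+2\sigma},
\qquad\text{so}\qquad
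\tan(\beta-\alpha)=\frac{1+2\sigma}{2+3\sigma}\,T.
\]
Since $\cosh R=1/T$, the left side of~\eqref{eq:trig} equals
$(1+2\sigma)/(2+3\sigma)$.  This exceeds $1/\sqrt3$ because
$\sigma>1/\sqrt3$.
\end{proof}

\section{Reduction to elementary pieces}\label{sec:pieces}

Throughout this section and the next, we assume that distinct points
of~$P$ are at distance at least $d=d(\alpha)$.  A Delaunay cell will be
called \emph{small} if its circumradius is less than~$R$.

\begin{proposition}\label{prop:pieces}
The closed $R$-neighborhood of the cone points in~$S$ is the union of
finitely many pieces with disjoint interiors, of the following three
types:
\begin{enumerate}
\item
the small Delaunay cells, all of which are triangles;
\item
right triangles with hypotenuse~$R$, having an acute angle
$\psi\leq\beta/2$ at a cone point;
\item
circular sectors of radius~$R$ centered at a cone point.
\end{enumerate}
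At each cone point, the angles of the pieces add up to~$\pi$.  In a
piece of type~\textup{(2)}, the leg adjacent to~$\psi$ is half of a
Delaunay edge, and $\psi=\beta/2$ if and only if this edge has
length~$d$.
\end{proposition}

We first describe the small cells.

\begin{lemma}\label{lem:small}
A small cell is a triangle containing its circumcenter in its interior.
\end{lemma}

\begin{proof}
By~\eqref{eq:square}, a chord of length at least~$d$ in a circle of
radius less than~$R$ subtends an angle greater than~$\pi/2$.  The
vertices of the cell therefore cut the circle into arcs of angle
greater than~$\pi/2$.  So there are exactly three arcs, each of angle
less than~$\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pieces}]
The closed $R$-neighborhood of~$P$ is the union of the truncated cells
$V_p\cap\bar B(p,R)$.  The boundary of a truncated cell consists of
circular arcs and geodesic segments.  Consider such a segment~$I$.  It
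lies on the perpendicular bisector of a Delaunay edge $[p,p']$, whose
midpoint we denote by~$m$.  We claim that $m$ is interior to~$I$.

It suffices to show that, from each endpoint~$o$ of~$I$, the segment
points towards~$m$.  If $\dist(o,p)=R$, this holds because $m$ is the
midpoint of the chord containing~$I$.  Otherwise, $o$ is the
circumcenter of a small triangle $pp'p''$.  By Lemma~\ref{lem:small},
the points $o$ and $p''$ lie strictly on the same side of the
line~$pp'$.  If the center of a circle through $p$ and~$p'$ moves
from~$o$ away from~$m$, the circle immediately encloses~$p''$, so the
center leaves~$V_p$.  This proves the claim.

Now join $p$ to the endpoints of each segment~$I$ and to the
corresponding point~$m$.  This cuts the truncated cell into circular
sectors and right triangles.  The right triangles with hypotenuse less
than~$R$ assemble, six at a time, into the small Delaunay triangles.
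Each remaining right triangle has hypotenuse~$R$, and its angle~$\psi$
at~$p$ satisfies
\[
\cos\psi=\frac{\tanh\dist(p,m)}{\tanh R}
\geq\frac{\tanh(d/2)}{\tanh R}=\cos\frac\beta2.
\]
The construction is $\Gamma$-invariant, so it descends to~$S$.  If a
truncated cell is a whole disk, it descends to a single sector of
angle~$\pi$.
\end{proof}

\section{Improving Bavard's bound}\label{sec:improve}

In view of Lemma~\ref{lem:sep}, Theorem~\ref{thm:general} is a
consequence of the following statement.

\begin{proposition}\label{prop:general}
If distinct points of~$P$ are at distance at least $d(\alpha)$, then
\eqref{eq:general} holds.  In the case of equality, every Delaunay cell
is an equilateral triangle or a square of side~$d(\alpha)$.
\end{proposition}

The proof compares each piece with the equilateral triangle.

\begin{definition}
The \emph{surplus} of a region of~$S$, with area~$A$ and with total
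angle~$\Theta$ at the cone points, is
\[
e=\frac{3\alpha}{\pi}(A+\Theta)-\Theta.
\]
\end{definition}

The surplus is additive, and it is nonnegative for a region that stays
away from the cone points.  A triangle whose three vertices are cone
points has $A+\Theta=\pi$, so its surplus is $3\alpha-\Theta$.  The
whole sphere has $A=\pi(n-4)$ and $\Theta=\pi n$, so
\begin{equation}\label{eq:total}
e(S)=n\left(\frac{6g}{g+1}\,\alpha-\pi\right).
\end{equation}

Set
\[
h=\tfrac32\alpha-\beta,\qquad
\kappa_+=\frac{h}{\beta-\alpha},\qquad
\kappa_-=\frac{h}{2\alpha-\beta}.
\]
By Lemma~\ref{lem:trig}, we have $0<\kappa_-<\kappa_+$ and
$\kappa_-<1$.  Let
\[
c(x)=\max(\kappa_+x,-\kappa_-x).
\]
The function $\tau=\tau_\alpha$ of Definition~\ref{def:tau} can be
written as
\begin{equation}\label{eq:tau}
\tau(x)=\min_{k\in\Z}c(x-k\alpha).
\end{equation}
Since $c$ is subadditive, so is~$\tau$.

\begin{lemma}\label{lem:triangle}
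A small triangle with angles $\theta_1,\theta_2,\theta_3$ has surplus
\[
\sum_i(\alpha-\theta_i)\;\geq\;\sum_i c(\theta_i-\alpha),
\]
with equality only for the equilateral triangle of side~$d$.
\end{lemma}

\begin{proof}
Put $H(\theta)=\theta-\alpha+c(\theta-\alpha)$.  We must show that
$\sum_i H(\theta_i)\leq0$.  The function~$H$ is convex, and its slopes
are at least $1-\kappa_->0$.  Hence the composition of~$H$ with a
convex function is convex, and strict convexity is preserved.

Fix the circumradius $r<R$, and let $2\varphi_i$ be the central angle
of the side opposite to~$\theta_i$.  Define $\varphi_0\in(\pi/4,\pi/3]$
by $\sinh r\sin\varphi_0=\sinh(d/2)$.  The triple $(\varphi_i)$ lies in
the simplex
\[
\varphi_1+\varphi_2+\varphi_3=\pi,\qquad \varphi_i\geq\varphi_0,
\]
on which all three coordinates are less than~$\pi/2$.
By~\eqref{eq:right},
\[
\theta_1=\psi(\varphi_2)+\psi(\varphi_3),\qquad\text{where }
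\psi(\varphi)=\arccot(\cosh r\tan\varphi),
\]
and similarly for $\theta_2$ and~$\theta_3$.  By
Lemma~\ref{lem:convex}, the sum $\sum_iH(\theta_i)$ is strictly convex
on the simplex.  Its maximum is therefore attained only at the
vertices, that is, at triangles with two sides of length~$d$.

Such a triangle has an apex angle $\theta\in[\alpha,\beta)$, and base
angles
\[
B(\theta)=\arccot\bigl(\cosh d\,\tan(\theta/2)\bigr).
\]
By Lemma~\ref{lem:convex} again, $F(\theta)=H(\theta)+2H(B(\theta))$ is
strictly convex on $[\alpha,\beta]$.  We have $B(\alpha)=\alpha$ and
$B(\beta)=\beta/2$, the latter triangle being half of a square.
Therefore $F(\alpha)=0$, and
\[
F(\beta)=(\beta-\alpha+h)
+2\left(\frac\beta2-\alpha+\frac h2\right)=0.
\]
It follows that $F<0$ on $(\alpha,\beta)$.
\end{proof}

\begin{lemma}\label{lem:other}
A piece of type \textup{(2)} or \textup{(3)}, with angle $\psi>0$ at
its cone point, has surplus
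\[
e\geq\tau(\psi)\qquad\text{and}\qquad e\geq\frac h\beta\,\psi.
\]
The first inequality is an equality only for a piece of type
\textup{(2)} with $\psi=\beta/2$.
\end{lemma}

\begin{proof}
For a piece of type (2), the surplus is
\[
s(\psi)=\frac{3\alpha}{\pi}\arctan(\cosh R\tan\psi)-\psi,
\]
which is a strictly concave function of~$\psi$.  We have $s(0)=0$.  By
\eqref{eq:trig} and~\eqref{eq:square},
\begin{align*}
s(\beta-\alpha)&>\frac\alpha2-(\beta-\alpha)=h=\tau(\beta-\alpha),\\
s(\beta/2)&=\frac{3\alpha}{4}-\frac\beta2=\frac h2=\tau(\beta/2).
\end{align*}
The function~$\tau$ is affine on $[0,\beta-\alpha]$ and on
$[\beta-\alpha,\beta/2]$.  Hence $s>\tau$ on $(0,\beta/2)$.  Concavity
also gives $s(\psi)\geq h\psi/\beta$ on $[0,\beta/2]$.

A piece of type (3) has area $\psi(\cosh R-1)$, so its surplus is
$s'(0)\psi$.  By concavity, $s'(0)>\kappa_+>h/\beta$.  Since
$\kappa_+\psi\geq\tau(\psi)$, both inequalities follow, and they are
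strict.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
The part of~$S$ not covered by the pieces has nonnegative surplus.  By
Lemmas~\ref{lem:triangle} and~\ref{lem:other} and by~\eqref{eq:tau},
the surplus of each piece is at least the sum of $\tau(\theta)$ over
its angles~$\theta$ at cone points.  We now group these angles by cone
point.  At each cone point they add up to~$\pi$, and $\tau$ is
subadditive.  Therefore
\[
e(S)\geq n\,\tau(\pi).
\]
By~\eqref{eq:total}, this is~\eqref{eq:general}.

Suppose that equality holds.  Then every small triangle is equilateral
of side~$d$.  There are no pieces of type~(3), so every Voronoi
cell~$V_p$ is contained in $\bar B(p,R)$.  Thus a Delaunay cell which
is not small has circumradius exactly~$R$.  Each of its sides gives
rise to a piece of type~(2), for which $\psi=\beta/2$.  All its sides
therefore have length~$d$, and the cell is a square.
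\end{proof}

\section{The antiprism and the snub cube}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:main}.  Let $k=3$ or $k=4$,
and let $g=3$ or $g=11$ accordingly, so that
\[
\frac{6g}{g+1}=k+\frac32.
\]
We let $\alpha\in(0,\pi/3)$ be the unique solution of
\begin{equation}\label{eq:vertex}
k\alpha+\beta(\alpha)=\pi,
\end{equation}
and we write $d=d(\alpha)$.  Lemma~\ref{lem:trig} gives
$\alpha>\pi/6$ and $\beta>\pi/4$.

By~\eqref{eq:square}, equation~\eqref{eq:vertex} implies
$\cos k\alpha+2\cos\alpha-1=0$.  In terms of $x=\cos\alpha$, this reads
\[
4x^3-x-1=0\quad(k=3),\qquad 4x^3-4x+1=0\quad(k=4).
\]
By~\eqref{eq:d}, the number $t=\cosh d$ satisfies $x=t/(1+t)$.
Substituting, we obtain the two cubics of Theorem~\ref{thm:main}, each
of which has only one root greater than~$1$.  So the bound asserted in
that theorem is $\sys(X)\leq2d$.

The square antiprism has $8$ vertices and the snub cube has~$24$.  At
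each vertex there are one square and $k$ triangles, where $k=3$ and
$k=4$, respectively.  Replace the faces by regular hyperbolic polygons
of side~$d$.  By~\eqref{eq:vertex}, the result is a hyperbolic
sphere~$S_g$ with $2g+2$ cone points of angle~$\pi$.

\begin{definition}
Let $X_g$ be the double cover of~$S_g$ branched at the cone points.  It
is a hyperelliptic hyperbolic surface of genus~$g$.
\end{definition}

\begin{proposition}\label{prop:example}
We have $\sys(X_g)=2d$.
\end{proposition}

The tiling of~$S_g$ lifts to a tiling of~$\HH$ with vertex set~$P$.
The perpendiculars from the center of each tile to its sides cut the
plane into polygons, one around each vertex.  Each of these polygons
contains the disk of radius~$d/2$ about its vertex.  Hence the least
distance between points of~$P$ is~$d$.  We also need to separate the
edges.

\begin{lemma}\label{lem:edges}
Two disjoint edges of the tiling of~$\HH$ are at distance greater
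than~$d/2$.
\end{lemma}

\begin{proof}
Two edges with a common vertex~$a$ make an angle of at least~$\alpha$.
So if $y$ lies on one of them, its distance to the other is at least
\begin{equation}\label{eq:sine}
\arcsinh\bigl(\sin\alpha\,\sinh\dist(a,y)\bigr)
\geq\dist(a,y)\sin\alpha.
\end{equation}

Choose disjoint edges $f,f'$ at the least possible distance, and let
$I$ be a shortest segment between them.  Suppose that an interior
point~$y$ of~$I$ lies on an edge~$f''$.  By minimality, $f''$ meets
both $f$ and~$f'$.  So $f''=[a,a']$, where $a$ is an endpoint of~$f$
and $a'$ is an endpoint of~$f'$.  Applying~\eqref{eq:sine} at $a$ and
at~$a'$, we obtain $\length(I)\geq d\sin\alpha>d/2$.

Otherwise $I$ lies in a single tile, and joins two disjoint faces
(vertices or sides) of that tile.  If the tile is a triangle, then $I$
joins a vertex to the opposite side, and~\eqref{eq:sine} again gives
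$\length(I)\geq d\sin\alpha$.  If the tile is a square, then $I$ joins
two opposite sides.  Their distance~$2u$ satisfies
$\cosh u=\sqrt2\cos(\beta/2)$, or equivalently $\sinh u=\tanh(d/2)$.
Since $\alpha>\pi/6$, we have $\cosh(d/2)<2$.  Therefore
$\tanh(d/2)>\sinh(d/4)$, and $2u>d/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Lemma~\ref{lem:sep} gives $\sys(X_g)\leq2d$.  Let $\gamma$ be a
shortest closed geodesic of~$X_g$.  Recall that such a geodesic is
simple, and that two distinct ones meet at most once~\cite{Sc}.

If $\gamma$ passes through a Weierstrass point, then $J$ preserves
$\gamma$ and acts on it as a reflection.  The two fixed points cut
$\gamma$ into two arcs of length at least~$d$, and we are done.

Suppose that $\gamma$ avoids the Weierstrass points.  A single
intersection point of $\gamma$ and $J\gamma$ would be fixed by~$J$, so
the two geodesics are equal or disjoint.  Hence $\gamma$ projects onto
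a simple closed geodesic~$\delta$ of~$S_g$ which avoids the cone
points.  It divides the cone points into two sets $U$ and~$U'$.  By the
Gauss--Bonnet formula, the two sides of~$\delta$ have areas
$\pi(|U|-2)$ and $\pi(|U'|-2)$.  So both sets have at least three
elements.  Put $m=\min(4,|U|,|U'|)$.

A connected vertex-transitive graph of valence~$q$ has vertex
connectivity at least $2(q+1)/3$; see~\cite[Theorem~3.4.2]{GR}.  The
edge graphs of the antiprism and the snub cube are therefore
$4$-connected.  A set of fewer than~$m$ vertices meeting all the edges
from~$U$ to~$U'$ would disconnect the graph, so there is no such set.
By K\"onig's theorem, there are $m$ pairwise disjoint edges from~$U$
to~$U'$.  Each of them meets~$\delta$.  Choosing one intersection point
on each, we cut $\delta$ into $m$ arcs, whose lifts to~$\HH$ join
disjoint edges.  Lemma~\ref{lem:edges} gives
\[
\length(\delta)>md/2.
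\]
If $|U|$ is even, then $m=4$ and $\length(\gamma)=\length(\delta)>2d$.
If $|U|$ is odd, then $\length(\gamma)=2\length(\delta)>3d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:example}, it suffices to show that every
hyperelliptic surface~$X$ of genus~$g$ with $\sys(X)\geq2d$ is
isometric to~$X_g$.

By~\eqref{eq:vertex}, we have $\pi=(k+1)\alpha+(\beta-\alpha)$.  Hence
\[
\pi+\tau_\alpha(\pi)=\pi+\tfrac32\alpha-\beta
=\left(k+\tfrac32\right)\alpha,
\]
so~\eqref{eq:general} is an equality.  By Lemma~\ref{lem:sep} and
Proposition~\ref{prop:general}, the sphere $S=X/J$ is tiled by
equilateral triangles and squares of side~$d$, with vertices at the
cone points.

Suppose that $i$ triangles and $j$ squares meet at a cone point,
counted by corners.  Then $i\alpha+j\beta=k\alpha+\beta$, so
$(j-1)\beta/\alpha$ is an integer.  Since $\beta>\pi/4$, we have
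$j\leq3$.  Since $1<\beta/\alpha<3/2$, it follows that $j=1$ and $i=k$.

Now replace the tiles by regular spherical polygons, choosing the
common side length so that the angles at each vertex add up to~$2\pi$.
This is possible because the angle sum increases from less than~$2\pi$
to more than~$2\pi$ as the side increases from $0$ to~$\pi/2$.  We
obtain an edge-to-edge tiling of the round sphere by regular polygons,
with one square and $k$ triangles at every vertex.  By the
classification of semiregular polyhedra~\cite[Chapter~4]{Cr}, such a
tiling is the square antiprism for $k=3$, and one of the two mirror
forms of the snub cube for $k=4$.  Thus $S$ is isometric to~$S_g$, and
$X$ is isometric to~$X_g$.
\end{proof}

\section{Surfaces of large genus}\label{sec:large}

In this section we prove Theorem~\ref{thm:gap}.  The global
inequality~\eqref{eq:general} does not suffice, since it allows
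$\alpha$ to tend to~$\pi/6$ as $g$ grows.  We will instead add up the
surplus with weights which decay away from the defects of the
triangulation.

Let $X$ be a hyperelliptic hyperbolic surface.  Define $\alpha$ by
requiring $d(\alpha)$ to be the least distance between points of~$P$.
By Proposition~\ref{prop:general}, we have $\alpha=\pi/6+\eta$ with
$\eta>0$.  By Lemma~\ref{lem:sep}, the theorem follows from the next
statement.

\begin{proposition}\label{prop:eta}
We have $\eta>10^{-6}$.
\end{proposition}

Assume to the contrary that $\eta\leq10^{-6}$.  Since
$\beta(\pi/6)=42.94\ldots^\circ$, we have $\beta/\alpha<1.432$.
Consequently,
\begin{equation}\label{eq:constants}
\kappa_->\frac19,\qquad \frac h\beta>\frac1{22},\qquad
\pi-5\alpha>\frac67\,\alpha.
\end{equation}

Subdivide the Delaunay cells of~$S$ into triangles by means of
diagonals.  Loops and multiple edges are allowed.  Triangles other than
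the small cells will be called \emph{large}.  The degree $\deg v$ of a
vertex is its number of corners.  Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_v(\deg v-6)=-12.
\end{equation}

\begin{definition}
A vertex is \emph{singular} if its degree is different from~$6$, or if
it belongs to a large triangle.  We denote by~$D$ the sum of the
degrees of the singular vertices.
\end{definition}

By~\eqref{eq:euler}, we have $D>0$.  Let $E$ be the total surplus of
the large triangles.  Let $Y$ be the sum of $|\theta-\alpha|$ over the
angles~$\theta$ of small triangles at singular vertices.

\begin{lemma}\label{lem:D}
We have $\alpha D\leq161E+8Y$.
\end{lemma}

\begin{proof}
Let $N$ be the number of large triangles and $\Theta$ the sum of their
angles, so that $E=3\alpha N-\Theta$.  Up to a set of measure zero,
their union consists of the pieces of types (2) and~(3), together with
the part of~$S$ not covered by pieces.  Lemma~\ref{lem:other} and
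\eqref{eq:constants} give $E\geq\Theta/22$.  Hence
\[
3\alpha N\leq23E.
\]

Let $Y_v$ be the contribution of the singular vertex~$v$ to~$Y$.  The
angles at~$v$ add up to $\pi<6\alpha$.  So the number of corners of
small triangles at~$v$ is at most $6+Y_v/\alpha$.

Let $M$ be the number of singular vertices that belong to no large
triangle.  Such a vertex has degree different from~$6$, and therefore
\[
Y_v\geq|\alpha\deg v-\pi|\geq\pi-5\alpha>\tfrac67\alpha.
\]
Thus $6\alpha M\leq7Y$.  There are at most $3N+M$ singular vertices,
and the large triangles have $3N$ corners.  We conclude that
\[
\alpha D\leq3\alpha N+6\alpha(3N+M)+Y\leq161E+8Y.\qedhere
\]
\end{proof}

We now replace each triangle of the triangulation by a Euclidean
equilateral triangle of side~$1$.  The resulting auxiliary metric is
flat and smooth away from the singular vertices.  Let $\rho(v)$ be the
distance in this metric from a vertex~$v$ to the set of singular
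vertices, and define
\[
w(v)=\exp\bigl(-\rho(v)/18\bigr).
\]

\begin{lemma}\label{lem:w}
We have $\sum_vw(v)\leq433D$.
\end{lemma}

\begin{proof}
The singular vertices contribute at most~$D$.  Every other vertex~$v$
is joined to a nearest singular vertex by a straight segment of
length~$\rho(v)$, with no singular vertex in its interior.  This
segment leaves the singular vertex through one of the $D$ corners,
regarded as half-open angles.

Develop the triangulation along the segment.  The endpoint~$v$ becomes
a point $ia+jb$ of the triangular lattice, where $a,b$ are the unit
vectors along the sides of the corner, $i\geq1$ and $j\geq0$.  The
corner and the pair $(i,j)$ determine~$v$.  There are $r$ pairs with
$i+j=r$, and each has $|ia+jb|\geq\sqrt3\,r/2$.  Setting
$z=\sqrt3/36$, we find that these vertices contribute at most
\[
D\sum_{r\geq1}r\exp(-zr)=\frac{D}{4\sinh^2(z/2)}
\leq\frac{D}{z^2}=432D.\qedhere
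\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eta}]
We evaluate the sum
\[
Z=\sum_vw(v)\,(\alpha\deg v-\pi)
\]
in two ways.  Every vertex of degree different from~$6$ has
weight~$1$.  Hence~\eqref{eq:euler} and Lemma~\ref{lem:w} give
\begin{equation}\label{eq:upper}
Z=-12\alpha+6\eta\sum_vw(v)<6\cdot433\,\eta D.
\end{equation}

On the other hand, the hyperbolic angles at each vertex add up
to~$\pi$.  So $Z$ is the sum, over all triangles, of
$\sum_iw_i(\alpha-\theta_i)$, where $\theta_i$ are the angles of the
triangle and $w_i$ are the weights of its vertices.

All the vertices of a large triangle have weight~$1$.  The large
triangles therefore contribute exactly~$E$.

Consider a small triangle, and let $\bar w$ be the largest of its three
weights.  Since $\rho$ varies by at most~$1$ along an edge, we have
$0\leq\bar w-w_i\leq\bar w/18$.  Lemma~\ref{lem:triangle} and
\eqref{eq:constants} give
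\begin{align*}
\sum_iw_i(\alpha-\theta_i)
&\geq\bar w\sum_i(\alpha-\theta_i)
-\frac{\bar w}{18}\sum_i|\theta_i-\alpha|\\
&\geq\frac{\bar w}{18}\sum_i|\theta_i-\alpha|.
\end{align*}
This is nonnegative, and $\bar w=1$ whenever the triangle has a
singular vertex.  Summing over all triangles and using
Lemma~\ref{lem:D}, we obtain
\begin{equation}\label{eq:lower}
Z\geq E+\frac{Y}{18}\geq\frac{\alpha D}{161}.
\end{equation}
Comparing \eqref{eq:upper} with~\eqref{eq:lower} yields
\[
\eta>\frac{\pi/6}{6\cdot433\cdot161}>1.2\cdot10^{-6}.
\]
This contradicts our assumption, and completes the proof of
Proposition~\ref{prop:eta} and of Theorem~\ref{thm:gap}.
\end{proof}

\end{document}
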